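\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathscr S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Sev}{\mathscr S^{\mathrm{ev}}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lt}{lt}

\title{Degenerations of Skein Algebras and Measured Laminations}
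\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloomquist, Karuo and L\^e used a pants decomposition to degenerate the Kauffman bracket skein algebra of a closed surface, and the Roger--Yang skein algebra, to subalgebras of a quantum torus. We show that every non-zero measured lamination, with weights in any ordered abelian group, gives such a degeneration over any commutative domain. The degenerate algebra becomes a quantum torus once a single curve is inverted, and it is a monomial algebra when the lamination is generic.

We then prove the converse. If $q$ is not a root of unity, every filtration whose associated graded algebra is a domain, with the scalars in degree zero, comes from a unique measured lamination. For monomial degenerations this holds as soon as $q^4\neq1$, and none of them is finitely generated.
\end{abstract}

\maketitle
\tableofcontents

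\section{Introduction}

\subsection{Which algebras, and which degenerations?}\label{ssDef}

Let $\fS=\Sigma_{g,m}$ be the compact oriented surface of genus $g$ with $m$ boundary circles. We exclude the closed torus and the spheres with $m\le4$, and we put $r=3g-3+m$. A {\bf ground ring} is a commutative domain $\cR$ with an invertible element $q^{1/2}$.

We study the skein algebra $\cS=\cS(\fS;\cR)$ of \cite{BKL}. For $m=0$ it is the Kauffman bracket skein algebra of a closed surface. For $m>0$ it is the algebra of Roger and Yang \cite{RY} with the puncture variables set to $1$. It has a basis $B$ of simple diagrams.

Let $\Gamma$ be a totally ordered abelian group. Replacing $\Gamma$ by $\Gamma\otimes\BQ$, we always assume that it is divisible. A {\bf degree function} on $\cS$ is a map $v:\cS\setminus\{0\}\to\Gamma$ such that
\[
v(xy)=v(x)+v(y),\qquad v(x+y)\le\max(v(x),v(y)),\qquad v(c)=0\ \text{ for } 0\ne c\in\cR,
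\]
where $v(0)=-\infty$. The submodules $\{v\le k\}$ form a filtration whose associated graded algebra $\Gr^v(\cS)$ is a domain. Conversely, suppose that an algebra filtration gives each non-zero element a degree, and that its associated graded algebra is a domain containing $\cR$ in degree $0$. Then it comes from a degree function.

For an antisymmetric integral $n\times n$ matrix $Q$ and a submonoid $\Lambda\subset\BZ^n$, the {\bf quantum torus} and its {\bf monomial subalgebra} are
\[
\bT(Q;\cR)=\cR\langle y_1^{\pm1},\dots,y_n^{\pm1}\rangle/(y_iy_j=q^{Q_{ij}}y_jy_i),\qquad
\bT(Q,\Lambda;\cR)=\bigoplus_{k\in\Lambda}\cR\, y_1^{k_1}\cdots y_n^{k_n}.
\]
A {\bf monomial degeneration} is a degree function $v\ge0$ such that $\Gr^v(\cS)$ is isomorphic to a monomial subalgebra of some quantum torus, with the monomials homogeneous.

The main theorem of Bloomquist, Karuo and L\^e \cite[Theorem 9.1]{BKL} constructs two degree functions from a pants decomposition. The first is the intersection number with the pants curves, and its associated graded algebra embeds into a quantum torus of rank $2r$. The second refines the first by modified Dehn--Thurston twists, and it is a monomial degeneration. The purpose of this paper is to find all the others.

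\subsection{Every measured lamination gives a degeneration}

Let $\ML(\Gamma)$ be the set of measured laminations on $\fS$ with weights in $\Gamma$; see Subsection \ref{ssGamma}. Thus $\ML=\ML(\BR)$ is Thurston's space. For $w\in\ML(\Gamma)$ use the intersection number to define
\[
\deg_w\Big(\sum_{\alpha\in B}c_\alpha\alpha\Big)=\max\{i(w,\alpha)\mid c_\alpha\neq0\},
\]
and write $\Gr^w(\cS)$ for the associated graded algebra. Following March\'e and Simon \cite{MS2}, call $w$ {\bf strict} if $i(w,\cdot)$ is injective on $B$. In $\ML$ this holds outside a countable union of cones of positive codimension.

\begin{thm}[Part of Theorem \ref{thmDeg}]\label{thmA}
There is an antisymmetric integral $2r\times2r$ matrix $Q$, depending only on $\fS$, such that the following holds for every ground ring $\cR$ and every non-zero $w\in\ML(\Gamma)$.

(a) The map $\deg_w$ is a degree function, and $\Gr^w(\cS)$ embeds into $\bT(Q;\cR)$. More precisely, there is a simple closed curve $\beta$ with
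\[
\Gr^w(\cS)[\beta^{-1}]\cong\bT(Q;\cR).
\]

(b) If $w$ is strict, then $\deg_w$ is a monomial degeneration.
\end{thm}

The first filtration of \cite{BKL} is the case where $w$ is their pants decomposition. In Theorem \ref{thmA} the lamination may be a single curve, any weighted multicurve, or irrational, and it need not fill the surface. Part (b) gives monomial degenerations with $\Gamma=\BR$.

\subsection{There are no other degenerations}

\begin{thm}[See Theorem \ref{thmClass}]\label{thmB}
Let $\cR$ be a ground ring.

(a) If $q$ is not a root of unity, then $w\mapsto\deg_w$ is a bijection from $\ML(\Gamma)$ onto the set of all $\Gamma$-valued degree functions on $\cS$.

(b) If $q^4\neq1$, then every monomial degeneration of $\cS$ is $\deg_w$ for a unique $w$.
\end{thm}

In part (a) we assume neither that $v\ge0$ nor that the filtration is compatible with the basis $B$. Both are conclusions.

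\begin{cor}\label{corC}
(a) If $q$ is not a root of unity, then $\Gr^v(\cS)$ embeds into $\bT(Q;\cR)$ for every degree function $v\ne0$. The algebra $\BN$-filtrations whose associated graded algebra is a domain are exactly those defined by weighted multicurves $w$ with $i(w,B)\subset\BN$.

(b) If $q^4\neq1$ and $v$ is a monomial degeneration, then $\Gr^v(\cS)$ is not finitely generated.
\end{cor}

A surface with an ideal triangulation does have a finitely generated monomial degeneration \cite[Theorem 5.2]{BKL}. Part (b) shows that this cannot be achieved for $\Sigma_{g,m}$ by a better choice of coordinates.

\begin{remark}
Theorem \ref{thmB}(b) is false for $q^{1/2}=1$; see Remark \ref{remOne}. We do not classify monomial degenerations when $q^4=1$, nor arbitrary degree functions at roots of unity. The case $w=0$ of Theorem \ref{thmA}(a) would be an embedding of $\cS$ itself into a quantum torus, which is not studied here.
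\end{remark}

\begin{remark}
The Roger--Yang algebra with its puncture variables embeds, by a rescaling of $B$, into $\cS(\fS;\cR')$. Here $\cR'$ is the ring of Laurent polynomials over $\cR$ in the square roots of these variables \cite[Proposition 3.8]{BKL}. By Theorem \ref{thmA}, its associated graded algebra for any $w\neq0$ embeds into $\bT(Q;\cR')$.
\end{remark}

\subsection{Earlier work and methods}

The link between valuations on character varieties and measured laminations is due to Morgan and Shalen \cite{MoS}. For closed surfaces and the commutative algebra ($\cR=\BC$, $q=-1$), March\'e and Simon \cite{MS1} proved that the functions $\deg_\lambda$, $\lambda\in\ML$, are exactly the non-negative real degree functions \emph{that are compatible with $B$}. In \cite{MS2} they studied strict laminations and showed that the extremal coefficients of a product of curves are $\pm1$. Lemma \ref{rProd} is a quantum counterpart of that result.

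Przytycki and Sikora \cite{PS} showed that skein algebras of closed surfaces are domains. The construction of \cite{BKL} was extended to sliced skein algebras in \cite{FKL}, again for the filtrations given by a pants decomposition. For the commutative character rings of free groups, Manon \cite{Man} constructed a family of valuations indexed by outer space, with finitely generated associated graded algebras.

The proof of Theorem \ref{thmA} starts from the fact that one associated graded algebra is a domain, which is proved in \cite{BKL}. Convexity of intersection numbers turns this into a product formula on an open set of laminations. The mapping class group then moves every non-zero lamination into that set. The embedding comes from a Laurent property, in the manner of Muller \cite{Mu}.

For Theorem \ref{thmB} we decompose skeins into eigenvectors of the Dehn twists along pants curves. This gives a version of the localized quantum torus of Detcherry and Santharoubane \cite{DS}, which we construct directly so as to cover all fields and all $m$. We show that a degree function is determined by $2r$ parameters in this algebra, and that all parameters are realized by laminations.

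\subsection{Organization of the paper}
Section \ref{secPre} collects the facts that we use about skein algebras and laminations. Theorem \ref{thmA} is proved in Section \ref{secDeg}. Section \ref{secTwist} treats degree functions that are positive on a pants decomposition. Section \ref{secClass} proves Theorem \ref{thmB} and Corollary \ref{corC}.

\section{Notation and preliminaries}\label{secPre}

This section states the known results on which the proofs depend, along with two short lemmas.

\subsection{Algebraic conventions}
Let $\BN=\{0,1,\dots\}$ and $\BZ_q=\BZ[q^{\pm1/2}]$. The standard basis of $\BZ^r$ is $\one_1,\dots,\one_r$. For a degree function $v$, the image of $x\neq0$ in the component of degree $v(x)$ of the associated graded algebra is the lead term $\lt(x)$. It is multiplicative in $x$.

A domain of finite Gelfand--Kirillov dimension over a field is an Ore domain \cite[Chapter 8]{MR}. A degree function on an Ore domain extends to the division algebra of fractions by $v(a^{-1}b)=v(b)-v(a)$.

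\begin{lemma}\label{rIndex}
Let $A$ be a domain of finite Gelfand--Kirillov dimension over a field, graded by $(\BZ/2)^n$. For each $0\ne x\in A$ there is $y\in A$ with $0\neq yx\in A_0$.
\end{lemma}

\begin{proof}
Right multiplication by a non-zero element of $A_h$ embeds $A_h$ into $A_0$. So $A$ has finite rank as a left module over the Ore domain $A_0$, and there is a non-trivial relation $\sum_j a_jx^j=0$ with $a_j\in A_0$. After cancelling a power of $x$ we have $a_0\neq0$. Take $y=-\sum_{j\ge1}a_jx^{j-1}$.
\end{proof}

\subsection{The skein algebra}
The algebra $\cS$ is spanned by framed tangles in $\fS\times(-1,1)$, modulo the following relations. A crossing is resolved with coefficients $q^{\pm1}$. Two ends of consecutive heights on one boundary circle are joined, on either side of the circle, with coefficients $q^{\pm1/2}$. A trivial loop equals $-q^2-q^{-2}$, and a peripheral loop equals $q+q^{-1}$.

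A {\bf curve} is an isotopy class of simple closed curves that are neither trivial nor peripheral. The set $B$ consists of the disjoint unions of curves and arcs that have at most one end on each boundary circle. We use the following results of \cite{BKL}; see Sections 3.3--3.7 and Theorems 5.3 and 9.1 there.

\begin{itemize}
\item[(S1)] The algebra $\cS(\fS;\cR)=\cS(\fS;\BZ_q)\otimes\cR$ is free with basis $B$. Mapping classes act by algebra automorphisms. Over $\BZ_q$ there is an anti-involution that fixes each element of $B$ and inverts $q^{1/2}$.
\item[(S2)] If $\alpha,\alpha',\xi\in B$ and $\xi$ occurs in $\alpha\alpha'$, then $i(\eta,\xi)\le i(\eta,\alpha)+i(\eta,\alpha')$ for every curve $\eta$.
\item[(S3)] The algebra $\cS$ is a finitely generated domain of Gelfand--Kirillov dimension $2r$.
\item[(S4)] There is a pants decomposition $P_0$ such that, for every ground ring, the filtration by $i(P_0,\cdot)$ has an associated graded algebra that is a domain.
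\end{itemize}

An arc $a\in B$ joins two different circles. Let $\hat a$ be the curve that surrounds $a$ and these two circles. The defining relations show that $a^2$ is a linear combination of $\hat a$ and $1$. Since $\fS\neq\Sigma_{0,4}$, the curve $\hat a$ determines $a$. Replacing each arc $a$ by $\frac12\hat a$ therefore embeds $B$ into $\ML$, and this preserves intersection numbers with curves. We regard $B$ as a subset of $\ML$.

\subsection{Measured laminations}
Laminations are compactly supported in the interior of $\fS$ and have no peripheral leaves. For the following facts see \cite{FLP,PH,Hat,MP}. For the convexity in (L2) see \cite[Proposition 4.5]{Oe}, and compare \cite[Appendix A]{Mi}.

\begin{itemize}
\item[(L1)] The space $\ML$ is homeomorphic to $\BR^{2r}$, and its projectivization is compact. The intersection number is continuous, symmetric, and homogeneous in each variable. Multiples of curves are dense. There are curves $\eta_1,\dots,\eta_p$ such that the functions $i(\eta_j,\cdot)$ separate points.
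\item[(L2)] The space $\ML$ is covered by finitely many {\bf charts}, the cones of measures on certain maximal train tracks. A chart is a rational polyhedral cone that spans a $2r$-dimensional space $W$, and its integral points are multicurves. For $\alpha\in B$, the function $i(\alpha,\cdot)$ is convex on each chart, and it is piecewise linear with finitely many rational pieces.
\item[(L3)] The mapping class group acts minimally on the projectivization of $\ML$. Pseudo-Anosov classes exist, and the iterates of any curve under such a class converge projectively to its attracting lamination.
\end{itemize}

By (S2) and (L1), if $\xi$ occurs in $\alpha\alpha'$ then
\begin{equation}\label{eqSub}
i(\xi,\cdot)\le i(\alpha,\cdot)+i(\alpha',\cdot)\quad\text{on }\ML.
\end{equation}

The next lemma is close to the genericity of strict laminations proved in \cite{MS1}.

\begin{lemma}\label{rOpen}
If $\nu,\nu'\in\ML$ and $i(\nu,\cdot)=i(\nu',\cdot)$ on a non-empty open set, then $\nu=\nu'$.
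\end{lemma}

\begin{proof}
We may assume that the open set is a cone. By (L3) it contains the attracting lamination of a pseudo-Anosov class $f$. For large $N$ it then contains every $f^N(\eta_j)$. So $f^{-N}(\nu)$ and $f^{-N}(\nu')$ have the same intersection numbers with the $\eta_j$.
\end{proof}

A {\bf cell} is a non-empty open convex rational polyhedral cone of $W$ contained in a chart. It is open in $\ML$. A cell is {\bf adapted} to a finite set $B'\subset B$ if the functions $i(\alpha,\cdot)$, $\alpha\in B'$, are linear on it and no two of them agree at any of its points. By (L2) and Lemma \ref{rOpen}, $\ML$ is the union of finitely many cells adapted to $B'$ and finitely many rational cones of dimension less than $2r$. In particular, strict laminations are dense, by Baire's theorem.

\subsection{Weights in an ordered group}\label{ssGamma}
The functions $i(\eta_j,\cdot)$ identify $\ML$ with a finite union of rational polyhedral cones in $\BR^p$. Let $\ML(\Gamma)\subset\Gamma^p$ be defined by the same linear equations and inequalities. Its points can also be described by non-negative $\Gamma$-valued weights on train tracks. The piecewise linear formulas valid over $\BR$ define $i(w,\alpha)\in\Gamma$, the action of mapping classes, and the subset $U(\Gamma)$ for a cell $U$.

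We will use the following {\bf transfer principle}. Consider a statement built from finitely many homogeneous rational linear equations and inequalities by connectives and quantifiers. If it holds in $\BR$, then it holds in every divisible ordered abelian group $\Gamma\ne0$. This is the completeness of the theory of such groups \cite[Section 3.1]{Mar}, and it follows from Fourier--Motzkin elimination.

A homomorphism $\rho:\Gamma\to\Gamma'$ that preserves $\le$ induces a map $\ML(\Gamma)\to\ML(\Gamma')$ with $i(\rho w,\alpha)=\rho\, i(w,\alpha)$. For $d\ge0$ let $\Gamma_d\subset\Gamma$ be the subgroup of elements bounded in absolute value by a multiple of $d$. If $d>0$, there is a unique homomorphism $\rho_d:\Gamma_d\to\BR$ that preserves $\le$ and sends $d$ to $1$.

\section{The degeneration defined by a lamination}\label{secDeg}

In this section we prove a refinement of Theorem \ref{thmA}. The ground ring is arbitrary.

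\subsection{Main result}
By \eqref{eqSub} and transfer, $\deg_w$ defines an algebra filtration. The algebra $\Gr^w(\cS)$ has basis $B$. Its product $\alpha*\alpha'$ is the sum of those terms of $\alpha\alpha'$ whose degree is $i(w,\alpha)+i(w,\alpha')$.

\begin{theorem}\label{thmDeg}
There is an antisymmetric integral $2r\times2r$ matrix $Q$ such that the following holds for all $\cR$, all $\Gamma$ and all $w\in\ML(\Gamma)$.

(a) The map $\deg_w$ is a degree function.

(b) If $w\neq0$, there are a curve $\beta$ and an algebra embedding $\psi:\Gr^w(\cS)\to\bT(Q;\cR)$ that identifies $\bT(Q;\cR)$ with the Ore localization of $\Gr^w(\cS)$ at the powers of $\beta$.

(c) Suppose that $w$ is strict. For every finite $B'\subset B$ there is a cell $U'$ adapted to $B'$ with $w\in U'(\Gamma)$. The map $\psi$ sends each element of $B$ to a unit multiple of a monomial, so that $\Gr^w(\cS)\cong\bT(Q,\Lambda_w;\cR)$ for a submonoid $\Lambda_w\subset\BZ^{2r}$. This algebra is not finitely generated.
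\end{theorem}

\subsection{A product formula on a cell}
For a cell $U\subset W$ let
\[
X_U=\{\nu\in\ML\mid i(\nu,\cdot)\text{ is linear on }U\},\qquad B_U=B\cap X_U.
\]
Let $\iota:X_U\to W^*$ send $\nu$ to this linear function. By Lemma \ref{rOpen}, $\iota$ is injective.

\begin{lemma}\label{rProd}
Let $\alpha,\alpha'\in B_U$.

(a) There are $\xi\in B_U$ with $\iota(\xi)=\iota(\alpha)+\iota(\alpha')$, an integer $k$, and a sign $\epsilon$, such that over $\BZ_q$
\begin{equation}\label{eqProd}
\alpha\alpha'=\epsilon q^{k/2}\xi+\cdots,\qquad \alpha'\alpha=\epsilon q^{-k/2}\xi+\cdots.
\end{equation}
The omitted terms have smaller degree than $\xi$ at every point of $U$, and hence at every point of $U(\Gamma)$.

(b) If $\alpha$ and $\alpha'$ contain no arcs and $i(\alpha,\alpha')$ is even, then $4$ divides $k$.
\end{lemma}

\begin{proof}
(a) Suppose that $\xi\in B$ occurs in $\alpha\alpha'$. On $U$ the function $\iota(\alpha)+\iota(\alpha')-i(\xi,\cdot)$ is non-negative by \eqref{eqSub} and concave by (L2). As $U$ is open and convex, this function is either everywhere positive or identically zero. By Lemma \ref{rOpen}, it is zero for at most one $\xi$. Let $c\in\BZ_q$ be the coefficient of this $\xi$, and put $c=0$ if there is none. Then $\alpha*\alpha'=c\,\xi$ in $\Gr^\lambda(\cS)$ for every $\lambda\in U$.

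By (L3), $U$ contains a positive multiple $\lambda$ of the image of $P_0$ under a mapping class. By (S4), $\Gr^\lambda(\cS)$ is a domain over $\BZ_q/\mathfrak m$ for every maximal ideal $\mathfrak m$. So $c$ lies in no maximal ideal, and $c=\epsilon q^{k/2}$. The anti-involution in (S1) gives the second formula.

(b) Resolve the crossings of $\alpha$ and $\alpha'$. Each resolution contributes a coefficient $q^{a}(-q^2-q^{-2})^{b}(q+q^{-1})^{l}$ with $a$ even. Hence $c\in\BZ[q^{\pm1}]$, and the part of $c$ that is odd in $q$ is divisible by $q+q^{-1}$. Since $c$ is a unit, it is $\pm$ an even power of $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thmDeg}(a)}
Let $x,y\in\cS$ be non-zero. The equality $\deg_w(xy)=\deg_w(x)+\deg_w(y)$ is an identity between piecewise linear functions of $w$. By transfer we may assume that $w=\lambda\in\ML$.

Choose a cell $U$ that is adapted to the basis elements occurring in $x$ and $y$, and has $\lambda$ in its closure. Let $\alpha$ and $\alpha'$ be the terms of $x$ and $y$ that are largest on $U$. By \eqref{eqSub} and Lemma \ref{rProd}, the element $\xi$ with $\iota(\xi)=\iota(\alpha)+\iota(\alpha')$ occurs in $xy$. Its coefficient is a unit times the product of the coefficients of $\alpha$ and $\alpha'$. By continuity, $i(\lambda,\xi)=\deg_\lambda(x)+\deg_\lambda(y)$. \qed

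\subsection{The quantum torus}\label{ssTorus}
From now on in this section, $U$ is a fixed cell adapted to $\{\eta_1,\dots,\eta_p\}$. The linear forms $\iota(\eta_j)$ separate the points of $U$, so they span $W^*$. By Lemma \ref{rProd}, $\iota(B_U)$ is a monoid. Its elements take integer values at the integral points of $U$. So the group $G$ that it generates is a lattice of rank $2r$ in $W^*$.

Let $M$ be the span of $B_U$, with the product given by the first terms in \eqref{eqProd}. It is a subalgebra of $\Gr^w(\cS)$ for every $w\in U(\Gamma)$.

Over $\BZ_q$, invert all elements of $B_U$ in $M$. This is an Ore localization, since these elements commute up to powers of $q$. The result is a $G$-graded algebra, and each of its components is free of rank one on an invertible element. Choose such elements $y_1,\dots,y_{2r}$ for a basis of $G$. They satisfy $y_iy_j=q^{Q_{ij}}y_jy_i$, and this defines $Q$. After a change of ground ring we obtain
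\[
M\subset\bT(Q;\cR),
\]
where $\alpha\in B_U$ is a unit multiple of the monomial with exponent $\iota(\alpha)$.

\begin{lemma}\label{rBeta}
There is a curve $\beta$ in the interior of $X_U$ such that $M[\beta^{-1}]=\bT(Q;\cR)$.
\end{lemma}

\begin{proof}
The set $X_U$ is a closed cone, and $\iota$ is continuous, homogeneous and injective. So $\iota$ is proper, and it is a homeomorphism onto a closed cone. This cone contains the monoid generated by the $\iota(\eta_j)$, and therefore the convex cone $\Theta$ that they span. By invariance of domain, the preimage of the interior of $\Theta$ is open in $\ML$. By (L1) it contains a curve $\beta$.

Let $\alpha\in B_U$. For large $N$, the vector $N\iota(\beta)-\iota(\alpha)$ is a rational point of $\Theta$. So $l(N\iota(\beta)-\iota(\alpha))\in\iota(B_U)$ for some $l\ge1$. Thus $\alpha$ divides $\beta^{lN}$ in $M$, and inverting $\beta$ inverts $\alpha$.
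\end{proof}

\begin{lemma}\label{rLaurent}
Let $\lambda\in U$ and $\alpha\in B$. For large $N$, all terms of the product $\beta^N*\alpha$ in $\Gr^\lambda(\cS)$ belong to $B_U$.
\end{lemma}

\begin{proof}
Let $\xi_N$ be any term of $\beta^N*\alpha$. Then
\[
i(\xi_N,\cdot)\le N\,i(\beta,\cdot)+i(\alpha,\cdot)\quad\text{on }\ML,
\]
with equality at $\lambda$. So the sequence $\xi_N/N$ is bounded. Any accumulation point $\nu$ satisfies $i(\nu,\cdot)\le i(\beta,\cdot)$, with equality at $\lambda$.

In particular $\nu$ misses $\beta$ and all curves disjoint from $\beta$. Hence $\nu=c\beta$ for some $c\ge0$. The linear form $\iota(\beta)$ is non-zero, and it is non-negative on the open set $U$, so $i(\lambda,\beta)>0$. Therefore $c=1$. We have shown that $\xi_N/N\to\beta$, and $\beta$ is an interior point of the cone $X_U$.
\end{proof}

\subsection{Proof of Theorem \ref{thmDeg}(b)}
Let $d=\max_j i(w,\eta_j)$ and $\lambda=\rho_d(w)\in\ML\setminus\{0\}$. By (L3) we may apply a mapping class and assume that $\lambda\in U$. The complement of $U$ is a finite union of closed rational cones, and $\rho_d$ preserves each of them. Hence $w\in U(\Gamma)$.

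Every term of $\beta^N*\alpha$ in $\Gr^w(\cS)$ is also a term of this product in $\Gr^\lambda(\cS)$. By Lemma \ref{rLaurent}, each $x\in\Gr^w(\cS)$ satisfies $\beta^N*x\in M$ for large $N$. Put
\[
\psi(x)=\beta^{-N}(\beta^N*x)\in\bT(Q;\cR).
\]
This does not depend on $N$. The map $\psi$ is linear, it is the identity on $M$, and it is injective by part (a).

To check that $\psi$ is multiplicative, choose $N$ such that $z=\beta^N*x$ and $\beta^N*y$ lie in $M$. The element $z'=\beta^Nz\beta^{-N}$ also lies in $M$, and
\[
\beta^{2N}*x*y=z'*(\beta^N*y)=\beta^{2N}\psi(x)\psi(y).
\]
So $\psi(x*y)=\psi(x)\psi(y)$. The statement about localization follows from Lemma \ref{rBeta}. \qed

\subsection{Proof of Theorem \ref{thmDeg}(c)}
As above, a mapping class moves $w$ into $U(\Gamma)$. Every element of $G$ has the form $\iota(\alpha)-\iota(\alpha')$ with $\alpha,\alpha'\in B_U$. Since $w$ is strict, its $2r$ coordinates in $W$ are then linearly independent over $\BQ$. So $w$ lies in no rational cone of dimension less than $2r$. This property is invariant under mapping classes, and it gives the first claim.

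Let $\alpha\in B$. Take a cell $U'$ adapted to $\{\alpha,\beta\}$ with $w\in U'(\Gamma)$. By Lemma \ref{rProd} for $U'$, each $\beta^N*\alpha$ is a unit multiple of one basis element. So $\psi(\alpha)$ is a unit multiple of a monomial.

Suppose that $\Gr^w(\cS)$ is generated by a finite set $B'\subset B$. Take $U'$ adapted to $B'$ with $w\in U'(\Gamma)$. Lemma \ref{rProd} shows that $B=B_{U'}$. The cell $U'$ contains a curve $\eta$. The function $i(\eta,\cdot)$ is linear and non-negative on $U'$ and vanishes at the interior point $\eta$. So it vanishes on $U'$, which contradicts Lemma \ref{rOpen}. \qed

\section{Eigenvectors of Dehn twists}\label{secTwist}

In this section the ground ring is a field $\Bbbk$, and $P=\{\gamma_1,\dots,\gamma_r\}$ is any pants decomposition. We describe the degree functions that are positive on $P$, on a subalgebra of finite index.

\subsection{The eigenline decomposition}
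Grade $\cS$ by $(\BZ/2)^{m+r}$, using the parities of the number of ends on each circle and of the number of intersections with each $\gamma_i$. The component $\Sev$ of degree $0$ is spanned by the multicurves that meet every $\gamma_i$ evenly. It contains $\alpha^2$ for all $\alpha\in B$.

Any two multicurves in $\Sev$ meet evenly. Indeed, the $\gamma_i$ span a Lagrangian subspace of the mod $2$ homology of the capped-off surface. Both classes are orthogonal to this subspace, so they lie in it.

Let $C=\Bbbk[\gamma_1,\dots,\gamma_r]\subset\Sev$. Embed $C$ into the field $K=\Bbbk(x_1,\dots,x_r)$ by $\gamma_i=x_i+x_i^{-1}$, and put
\[
\cA=K\otimes_C\Sev .
\]
This is a left $K$-vector space and a right $\Sev$-module. It contains $\Sev$, because $\cS$ is a domain. The Dehn twist $\tau_i$ along $\gamma_i$, whose direction is chosen in the next proof, fixes $C$. So it acts $K$-linearly on $\cA$.

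The following is a version of the description of the skein algebra in \cite[Section 2]{DS}.

\begin{lemma}\label{rLines}
We have $\cA=\bigoplus_{\mu\in\BZ^r}\cA_\mu$, where $\dim_K\cA_\mu=1$, $\cA_0=K$, and for $a\in\cA_\mu$
\begin{equation}\label{eqEigen}
\tau_i(a)=q^{-4\mu_i^2}x_i^{2\mu_i}a,\qquad a\gamma_i=(q^{-4\mu_i}x_i+q^{4\mu_i}x_i^{-1})a.
\end{equation}
A multicurve that meets $\gamma_i$ exactly $2l>0$ times and misses the other $\gamma_j$ lies in $\bigoplus_{|j|\le l}\cA_{j\one_i}$. Its components in $\cA_{\pm l\one_i}$ are non-zero.
\end{lemma}

\begin{proof}
Filter $\Sev$ by the total intersection number with $P$. The associated graded $C$-bimodule is $\bigoplus_{n\in\BN^r}V_n$, where $V_n$ is spanned by the multicurves $\alpha$ with $i(\alpha,\gamma_i)=2n_i$.

If $n_i>0$, let $\theta_i$ be the fractional twist that shifts the $2n_i$ strands crossing $\gamma_i$ by one position. Then $\tau_i=\theta_i^{2n_i}$ on $V_n$. In the product $\gamma_i\alpha$, only the two resolutions that turn the same way at every crossing preserve the intersection number with $\gamma_i$. For the appropriate direction of twisting this gives, in $V_n$,
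\[
\gamma_i\alpha=(q^{2n_i}\theta_i+q^{-2n_i}\theta_i^{-1})\alpha,\qquad
\alpha\gamma_i=(q^{-2n_i}\theta_i+q^{2n_i}\theta_i^{-1})\alpha .
\]
If $n_i=0$, then $\tau_i\alpha=\alpha$, and both products add a copy of $\gamma_i$ to $\alpha$.

By the Dehn--Thurston parametrization \cite{PH}, $V_n$ is free of rank one over the ring generated by the $\theta_i^{\pm1}$ with $n_i>0$ and the $\gamma_i$ with $n_i=0$. Hence $K\otimes_CV_n$ is a direct sum of lines, one for each choice of signs in $q^{2n_i}\theta_i=x_i^{\pm1}$, where $i$ runs over the indices with $n_i>0$. Label such a line by $\mu=(\pm n_i)_i$. Then \eqref{eqEigen} holds on it.

The commuting operators $\tau_i$ preserve the filtration of $\cA$, whose terms are finite dimensional. Their joint eigenvalues for different $\mu$ are distinct. So $\cA$ is the direct sum of their eigenlines $\cA_\mu$. Right multiplication by $\gamma_i$ commutes with all twists. It therefore preserves $\cA_\mu$, and acts there by the scalar found above.

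For the last claim, apply the same argument to the span of the multicurves with $n\in\{0,\one_i,\dots,l\one_i\}$.
\end{proof}

For $f\in K$ write $f^{(\mu)}=f(q^{-4\mu_1}x_1,\dots,q^{-4\mu_r}x_r)$. Define a product on $\cA$ by
\[
a\cdot(f\otimes s)=f^{(\mu)}\,as\qquad(a\in\cA_\mu).
\]
This is well defined by the second formula of \eqref{eqEigen}. We have $\tau_i(a\cdot b)=\tau_i(a)\cdot\tau_i(b)$, so the first formula gives $\cA_\mu\cdot\cA_\nu\subset\cA_{\mu+\nu}$.

For each $i$ choose a multicurve $\delta_i$ that meets $\gamma_i$ twice and misses the other $\gamma_j$. By Lemma \ref{rLines}, there are $f_i\in K$ and non-zero $E_i^{\pm}\in\cA_{\pm\one_i}$ with
\begin{equation}\label{eqDelta}
\tau_i^N(\delta_i)=q^{-4N}x_i^{2N}E_i^++f_i+q^{-4N}x_i^{-2N}E_i^-\qquad(N\in\BZ).
\end{equation}
Put $h_i=E_i^+\cdot E_i^-\in K$. For $\mu\in\BZ^r$ write $\mu_i^\pm=\max(\pm\mu_i,0)$. Let $E^\mu\in\cA_\mu$ be the product, in a fixed order and bracketing, of $\mu_i^+$ copies of $E_i^+$ and $\mu_i^-$ copies of $E_i^-$ for $i=1,\dots,r$.

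\subsection{Completions}\label{ssCompl}
A degree function $v$ is {\bf positive on $P$} if there is a homomorphism $\rho:\Gamma\to\BR$ that preserves $\le$ and satisfies $\rho v(\gamma_i)>0$ for all $i$. Examples are the functions $\deg_\lambda$ with $\lambda$ in the open set
\[
\ML^+=\{\lambda\in\ML\mid i(\lambda,\gamma_i)>0\text{ for all }i\}.
\]

Let $v$ be positive on $P$. Let $D_v$ be the completion, with respect to $\rho v$, of the division algebra of fractions of $\cS$. Along a Cauchy sequence that does not tend to $0$, the value of $v$ is eventually constant. So $v$ extends to $D_v$.

There is a series $\chi(z)=z-z^{-1}-z^{-3}-\cdots\in\BZ((z^{-1}))$ with $\chi(z)+\chi(z)^{-1}=z$ and $\chi(z+z^{-1})=z$. We send $x_i$ to $\chi(\gamma_i)\in D_v$. Since $\Bbbk[x_1^{\pm1},\dots,x_r^{\pm1}]$ is integral over $C$, this embeds $K$ into $D_v$, with $v(x_i)=v(\gamma_i)$. Define
\[
\pi:\cA\to D_v,\qquad \pi(f\otimes s)=fs .
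\]

\begin{lemma}\label{rPi}
The map $\pi$ is multiplicative, and
\begin{equation}\label{eqComm}
\pi(a)f=f^{(\mu)}\pi(a)\qquad(a\in\cA_\mu,\ f\in K).
\end{equation}
Moreover $h_i\neq0$ and $\pi(E^\mu)\neq0$. In particular $\cA_\mu=KE^\mu$ and $\cA_\mu\cdot\cA_\nu=\cA_{\mu+\nu}$.
\end{lemma}

\begin{proof}
Suppose that $\pi(a)\ne0$. By \eqref{eqEigen}, conjugation by $\pi(a)$ sends $\gamma_i$ to $y+y^{-1}$, where $y=q^{-4\mu_i}x_i$. Conjugation is continuous, so it sends $x_i=\chi(\gamma_i)$ to $y$. This proves \eqref{eqComm}, and multiplicativity follows.

First take $v=\deg_\lambda$ with $\lambda\in\ML^+$. If $\pi(E_i^\pm)=0$, then \eqref{eqDelta} shows that $\tau_i^N(\delta_i)$ converges in $D_v$ as $N\to\pm\infty$. This is impossible, because these multicurves are distinct and $v\ge0$ on $\cS\setminus\{0\}$. Hence $h_i=\pi(E_i^+)\pi(E_i^-)\neq0$.

The element $h_i$ does not depend on $v$. So the same equation shows that $\pi(E_i^\pm)\neq0$ for every $v$ that is positive on $P$.
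\end{proof}

We now omit $\pi$ from the notation and write $E_i=E_i^+$.

\subsection{A normal form}
For $t\in\Gamma^r$ put $v_t(\sum c_ax^a)=\max\{a\cdot t\mid c_a\ne0\}$, and extend $v_t$ to $K$. For $0\ne s=\sum_\mu f_{s,\mu}E^\mu\in\Sev$, with $f_{s,\mu}\in K$, define
\[
\Phi_s(t,e)=\max_\mu\Big(v_t(f_{s,\mu})+\mu\cdot e+\sum_i\mu_i^-v_t(h_i)\Big),\qquad t,e\in\Gamma^r .
\]
This is a continuous piecewise linear function of $(t,e)$, and its definition involves no degree function.

We say that $v$ has {\bf rank one leaves} if every non-zero homogeneous component of $\Gr^v(\cS)$ has rank one. For $v=\deg_w$ this means that $w$ is strict.

\begin{proposition}\label{rNormal}
Let $v$ be positive on $P$. Assume that either
\begin{enumerate}
\item[(i)] $q$ is not a root of unity, or
\item[(ii)] $q^4\neq1$ and $v$ has rank one leaves.
\end{enumerate}
Put $t_i=v(\gamma_i)$ and $e_i=v(E_i)$. Then $v(s)=\Phi_s(t,e)$ for all non-zero $s\in\Sev$.
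\end{proposition}

\begin{proof}
It suffices to show that the lead terms of the elements $x^aE^\mu$, with $a,\mu\in\BZ^r$, are linearly independent over $\Bbbk$. Indeed, $v=v_t$ on $K$ follows from this, and so $v(E_i^-)=v_t(h_i)-e_i$. The formula for $v(s)$ then follows by clearing denominators.

By \eqref{eqComm}, conjugation by $x_i$ multiplies $x^aE^\mu$ by $q^{4\mu_i}$, and conjugation by $E_i$ multiplies $x^a$ by $q^{-4a_i}$. In case (i), the first family of eigenvalues separates the different $\mu$. For fixed $\mu$ we cancel $E^\mu$, and the second family separates the different $a$.

Now assume (ii). We show that $t_1,\dots,t_r,e_1,\dots,e_r$ are linearly independent over $\BQ$. This implies that the elements $x^aE^\mu$ have distinct degrees. Since the leaves have rank one, every element of $D_v$ of degree $0$ has a scalar lead term, which is central.

{\bf (Step 1)} Suppose that $a\cdot t=0$ for a primitive vector $a\in\BZ^r$. Then $\lt(x^a)$ commutes with each $\lt(E_i)$. So $q^{4a_i}=1$ for all $i$, and hence $q^4=1$. This is excluded, so the $t_i$ are independent.

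{\bf (Step 2)} We claim that $\lt(E_i)\lt(E_j)=c_{ij}\lt(E_j)\lt(E_i)$, where $c_{ij}$ is a power of $q^4$.

Let $i\neq j$. In $\cA$ we have $E_i\cdot E_j=g_{ij}\,E_j\cdot E_i$ for some non-zero $g_{ij}\in K$. Then $v(g_{ij})=0$. By Step 1, the numerator and the denominator of $g_{ij}$ each have a unique monomial of largest $t$-degree, and $c_{ij}$ is the ratio of their coefficients.

The vectors in $\BR_{>0}^r$ that select the same two monomials form an open set, which is non-empty by transfer. By the Dehn--Thurston parametrization, the map $\lambda\mapsto(i(\lambda,\gamma_l))_l$ sends $\ML^+$ onto $\BR^r_{>0}$. So some strict $\lambda\in\ML^+$ is sent into this open set, and we may compute $c_{ij}$ using $\deg_\lambda$ in place of $v$.

For large $N$, equation \eqref{eqDelta} gives $\lt(\tau_i^N\delta_i)=q^{-4N}\lt(x_i^{2N}E_i)$, and likewise for $j$. The element $x_i$ commutes with $E_j$, and $x_j$ commutes with $E_i$. Hence in $\Gr^\lambda(\cS)$
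\[
\tau_i^N\delta_i*\tau_j^N\delta_j=c_{ij}\,\tau_j^N\delta_j*\tau_i^N\delta_i .
\]
These two multicurves meet evenly. The claim now follows from Theorem \ref{thmDeg}(c) and Lemma \ref{rProd}(b).

{\bf (Step 3)} Suppose that $a\cdot t+b\cdot e=0$ for a primitive vector $(a,b)\in\BZ^{2r}$. Then the lead term of $x^aE_1^{b_1}\cdots E_r^{b_r}$, with the powers taken in $D_v$, is central. Commuting it with the $x_i$ gives $q^{4b_i}=1$ for all $i$. So $c_{ij}^{b_i}=1$ by Step 2. Commuting it with the $E_j$ now gives $q^{4a_j}=1$ for all $j$. Thus $q^4=1$, a contradiction.
\end{proof}

\subsection{All parameters come from laminations}

\begin{proposition}\label{rOnto}
Assume that $q^4\neq1$. For every $(t,e)\in\Gamma_{>0}^r\times\Gamma^r$ there is $w\in\ML(\Gamma)$ such that $\deg_w(s)=\Phi_s(t,e)$ for all non-zero $s\in\Sev$.
\end{proposition}

\begin{proof}
First let $\Gamma=\BR$, and put $\Omega=\BR_{>0}^r\times\BR^r$. Consider the closed subset
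\[
Z=\{(\lambda,t,e)\in\ML^+\times\Omega\mid \deg_\lambda(s)=\Phi_s(t,e)\text{ for all non-zero }s\in\Sev\}.
\]
Take for $s$ the elements $\gamma_i$, $\tau_i^N\delta_i$ and $\eta_j^2$. On $Z$ we obtain $t_i=i(\lambda,\gamma_i)$ and
\begin{align}
i(\lambda,\tau_i^N\delta_i)&=\max\big(e_i+2Nt_i,\ v_t(f_i),\ v_t(h_i)-e_i-2Nt_i\big),\label{eqZ1}\\
2\,i(\lambda,\eta_j)&=\Phi_{\eta_j^2}(t,e).\label{eqZ2}
\end{align}

Equation \eqref{eqZ1} with $N$ large shows that the projection $Z\to\ML^+$ is injective. With $N=0$ it bounds $e_i$ from above and below, so this projection is proper. By Proposition \ref{rNormal}(ii) its image contains the strict laminations of $\ML^+$, which are dense. So it is a homeomorphism, and $Z$ is a non-empty manifold of dimension $2r$.

By \eqref{eqZ2} and $t_i=i(\lambda,\gamma_i)$, the projection $Z\to\Omega$ is also injective and proper. Its image is closed, and it is open by invariance of domain. Since $\Omega$ is connected, this projection is onto. This proves the proposition for $\Gamma=\BR$.

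We have thus proved two statements over $\BR$. First, for every $(t,e)$ with $t>0$ the finitely many equations \eqref{eqZ2} have a solution $\lambda\in\ML$. Second, for each fixed $s$, these equations imply $\deg_\lambda(s)=\Phi_s(t,e)$, because their solution is unique. Both statements transfer to $\Gamma$.
\end{proof}

\section{Classification of degenerations}\label{secClass}

We now remove the assumption of positivity on a pants decomposition and pass from $\Sev$ to $\cS$.

\subsection{Main result}

\begin{theorem}\label{thmClass}
Let $\cR$ be a ground ring, and let $v$ be a $\Gamma$-valued degree function on $\cS$.

(a) If $q$ is not a root of unity, then $v=\deg_w$ for a unique $w\in\ML(\Gamma)$.

(b) If $q^4\neq1$, $v\ge0$, and $v$ has rank one leaves, then $v=\deg_w$ for a unique $w\in\ML(\Gamma)$, and $w$ is strict.

(c) If $q^4\neq1$ and $v$ is a monomial degeneration, then $v=\deg_w$ for a unique $w\in\ML(\Gamma)$. Moreover $\Gr^v(\cS)\cong\Gr^{w'}(\cS)$ for a strict lamination $w'$ with weights in some ordered group.
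\end{theorem}

The proof is given in Subsections \ref{ssPants}--\ref{ssProof}. We first deduce the remaining results of the introduction.

\begin{proof}[Proof of Theorem \ref{thmB} and Corollary \ref{corC}]
Theorem \ref{thmB} follows from Theorem \ref{thmClass} and Theorem \ref{thmDeg}(a). The embedding in Corollary \ref{corC}(a) then comes from Theorem \ref{thmDeg}(b). If $v$ takes values in $\BN$, then $w$ is a rational point of $\ML$, and so it is a weighted multicurve. Corollary \ref{corC}(b) follows from Theorems \ref{thmClass}(c) and \ref{thmDeg}(c).
\end{proof}

\subsection{Choosing the pants decomposition}\label{ssPants}
In the next two lemmas the ground ring is a field.

\begin{lemma}\label{rPants}
Let $u$ be a real degree function that takes a positive value. Then $u$ is positive on some pants decomposition.
\end{lemma}

\begin{proof}
Curves and arcs generate $\cS$, so $u$ is positive on one of them. If $u(a)>0$ for an arc $a$, then $u(\hat a)=2u(a)$. So $u$ is positive on a curve.

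Choose $P$ with the largest number of curves on which $u>0$, and suppose that these are not all the curves of $P$. Since $\fS$ is connected, some $\gamma\in P$ with $u(\gamma)\le0$ shares a pair of pants with a curve on which $u>0$. Let $Y$ be the component of the complement of $P\setminus\{\gamma\}$ that contains $\gamma$. By the choice of $P$, we have $u\le0$ on all non-peripheral curves of $Y$. Hence $u\le0$ on the subalgebra $A$ that they generate.

We use the skein relations of the one-holed torus and of the four-holed sphere \cite{BP}. If $Y$ is a one-holed torus, they show that its boundary lies in $A$, which is a contradiction. Suppose that $Y$ is a four-holed sphere with boundary loops $b_1,\dots,b_4$, some of which may be scalars or equal to each other. The relations show, for any numbering, that $A$ contains
\[
z=b_1b_2+b_3b_4\quad\text{and}\quad z'=b_1b_2b_3b_4+b_1^2+b_2^2+b_3^2+b_4^2 .
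\]
Number the loops so that $u(b_1)\ge\dots\ge u(b_4)$. Then $u(b_1)>0$. If $u(b_2)\le0$, then $u(z')=2u(b_1)>0$. If $u(b_2)>0$, then $u(z)\le0$ forces all four values to be equal, and $u(z')=4u(b_1)>0$. Both cases contradict $z'\in A$.
\end{proof}

\subsection{Non-positive degree functions}

\begin{lemma}\label{rNeg}
Suppose that $q$ is not a root of unity. If $v$ is a degree function with $v\le0$, then $v=0$.
\end{lemma}

\begin{proof}
The set $I=\{v<0\}$ is a proper two-sided ideal, and $\cS/I$ is the component of degree $0$ of the domain $\Gr^v(\cS)$. Fix a pants decomposition and use the notation of Section \ref{secTwist}. Since $q$ is not a root of unity, the right multiplications by the $\gamma_i$ have distinct joint eigenvalues on the lines $\cA_\mu$.

{\bf (Step 1)} We show that the prime ideal $J=I\cap C$ is zero. Fix $i$. Put $p_0(X,Y)=X-Y$, and for $l\ge1$ put
\[
p_l(X,Y)=X^2+Y^2-(q^{4l}+q^{-4l})XY+(q^{4l}-q^{-4l})^2 .
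\]
The roots of $p_l(x+x^{-1},Y)$ are $q^{\pm4l}x+q^{\mp4l}x^{-1}$. Let $X$ and $Y$ act by left and right multiplication by $\gamma_i$. Apply $p_0\cdots p_{l-1}$ to a multicurve that meets $\gamma_i$ exactly $2l$ times and misses the other $\gamma_j$. By Lemma \ref{rLines}, the result $s_l$ is non-zero, is killed by $p_l$, and commutes with $\gamma_j$ for $j\neq i$.

Let $F$ be the field of fractions of $C/J$, and let $z_j\in F$ be the image of $\gamma_j$. Take $f\in J$. The non-zero vector $\lt(s_l)\in F\otimes_{C/J}\Gr^v(\cS)$ is killed by both
\[
p_l(z_i,Y)\quad\text{and}\quad \bar f(Y)=f(z_1,\dots,z_{i-1},Y,z_{i+1},\dots,z_r),
\]
where $Y$ now acts through the image of $\gamma_i$ in $\cS/I$. So these two polynomials have a common root.

Write $z_i=\zeta+\zeta^{-1}$ in an algebraic closure of $F$. Then $\bar f$ vanishes at $q^{4l}\zeta+q^{-4l}\zeta^{-1}$ for infinitely many $l\in\BZ$, so $\bar f=0$. This means that the coefficients of $f$, as a polynomial in $\gamma_i$, lie in $J$. Applying this for $i=1,\dots,r$ in turn gives $f=0$.

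{\bf (Step 2)} Suppose that $I\ne0$. By Lemma \ref{rIndex}, $I\cap\Sev\neq0$. The non-zero subspace $K\otimes_C(I\cap\Sev)$ of $\cA$ is stable under right multiplication by $\Sev$. So it contains some $\cA_\mu$, and hence it contains $\cA_\mu\cdot\cA_{-\mu}=\cA_0\ni1$. Therefore the class of $1$ in $\Sev/(I\cap\Sev)$ is a torsion element over $C$. This says that $J\ne0$, contrary to Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{thmClass}}\label{ssProof}
In all three parts $w$ is unique, because $i(w,\eta_j)=v(\eta_j)$.

(a) and (b). Since $v$ vanishes on $\cR\setminus\{0\}$, we may replace $\cR$ by its field of fractions. Let $d$ be the largest value of $v$ on a finite generating set that contains $1$. Then the degree function induced by $v$ with values in $\Gamma/\Gamma_d$ is non-positive. It is zero, by Lemma \ref{rNeg} in case (a) and by $v\ge0$ in case (b). So $v$ takes values in $\Gamma_d$. If $d=0$, then $v=\deg_0$.

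Assume that $d>0$, and replace $\Gamma$ by $\Gamma_d$. By Lemma \ref{rPants} applied to $\rho_dv$, the function $v$ is positive on some pants decomposition. Propositions \ref{rNormal} and \ref{rOnto} give a non-zero $w\in\ML(\Gamma)$ with $v=\deg_w$ on $\Sev$.

For $\alpha\in B$ we have $\alpha^2\in\Sev$, and so $v(\alpha)=i(w,\alpha)$. It follows that $v\le\deg_w$ on $\cS$. Let $0\ne x\in\cS$. By Theorem \ref{thmDeg}(b), Lemma \ref{rIndex} applies to $\Gr^w(\cS)$. Apply it to the lead term of $x$, and take a homogeneous component of the resulting multiplier. This gives $y\in\cS$ such that
\[
yx=s+s',\qquad s\in\Sev,\qquad \deg_w(s')<\deg_w(s).
\]
Then $v(s')<v(s)$, and therefore
\[
v(y)+v(x)=v(s)=\deg_w(s)=\deg_w(y)+\deg_w(x).
\]
Since $v\le\deg_w$, we conclude that $v(x)=\deg_w(x)$. In case (b), $w$ is strict because the leaves have rank one.

(c) Write $\Gr^v(\cS)=\bT(Q',\Lambda;\cR)$ with $\Lambda\subset\BZ^n$. Let $\Lambda_0\subset\Lambda$ consist of the exponents of the monomials of degree $0$. Since $v\ge0$, these monomials span a subalgebra of $\cS$.

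Every unit of $\cS$ has $\deg_\lambda=0$ for all $\lambda\in\ML$, so it is a scalar. Hence $\Lambda_0\cap(-\Lambda_0)=\{0\}$, and $\Lambda_0$ defines a partial order on $\BZ^n$. A partial group order on a torsion-free abelian group extends to a total one. Choose a total order on $\BZ^n$ with $\Lambda_0\ge0$, and put
\[
v'(x)=\big(v(x),\ \text{the largest exponent in }\lt(x)\big)\in\Gamma\times\BQ^n,
\]
with the lexicographic order. This is a non-negative degree function with rank one leaves, and $\Gr^{v'}(\cS)\cong\Gr^v(\cS)$. By (b), $v'=\deg_{w'}$ for a strict $w'$. Projecting to $\Gamma$ gives $v=\deg_w$. \qed

\begin{remark}\label{remOne}
Some hypothesis on $q$ is necessary. Let $m=0$, $\cR=\BC$ and $q^{1/2}=1$. Let $\lambda$ be the lamination given by an irrational direction on a square-tiled surface of genus $g$. It meets every curve, and the numbers $i(\lambda,\alpha)$ generate a group of rank at most $2$.

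Move $\lambda$ into the cell $U$ of Subsection \ref{ssTorus}. Then the kernel $G_0$ of $\lambda:G\to\BR$ is a non-zero direct summand of $G$. Fix a complement $G_1$, and let $y_1,\dots,y_l$ be the monomials corresponding to a basis of $G_0$. A homogeneous element of $\Gr^\lambda(\cS)\subset\BC[G]$ is a monomial from $G_1$ times a Laurent polynomial in $y_1,\dots,y_l$. Expand this polynomial in the variables $y_j-1$, and let $o\in\BN^l$ be its lexicographically lowest exponent.

Then $v(x)=(\deg_\lambda(x),-o(\lt x))$ is a monomial degeneration with rank one leaves. It takes the same value on any two elements of $B_U$ whose exponents differ by an element of $G_0$. So it is not of the form $\deg_w$.
\end{remark}

\begin{thebibliography}{MoS}

\bibitem[BKL]{BKL} W. Bloomquist, H. Karuo and T. L\^e, \emph{Degenerations of skein algebras and quantum traces}, Trans. Amer. Math. Soc. \textbf{378} (2025), 6049--6108. Numbering as in arXiv:2308.16702.

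\bibitem[BP]{BP} D. Bullock and J. Przytycki, \emph{Multiplicative structure of Kauffman bracket skein module quantizations}, Proc. Amer. Math. Soc. \textbf{128} (2000), 923--931.

\bibitem[DS]{DS} R. Detcherry and R. Santharoubane, \emph{An embedding of skein algebras of surfaces into quantum tori from Dehn--Thurston coordinates}, arXiv:2205.03291.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[FKL]{FKL} C. Frohman, J. Kania-Bartoszynska and T. L\^e, \emph{Sliced skein algebras and geometric Kauffman bracket}, arXiv:2310.06189.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Measured lamination spaces for surfaces, from the topological viewpoint}, Topology Appl. \textbf{30} (1988), 63--88.

\bibitem[Man]{Man} C. Manon, \emph{Toric geometry of $SL_2(\BC)$ free group character varieties from outer space}, arXiv:1410.0072.

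\bibitem[MS1]{MS1} J. March\'e and C.-L. Simon, \emph{Automorphisms of character varieties}, Ann. H. Lebesgue \textbf{4} (2021), 591--603.

\bibitem[MS2]{MS2} J. March\'e and C.-L. Simon, \emph{Valuations on the character variety: Newton polytopes and residual Poisson bracket}, arXiv:2104.04340.

\bibitem[Mar]{Mar} D. Marker, \emph{Model theory: an introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

\bibitem[MP]{MP} J. McCarthy and A. Papadopoulos, \emph{Dynamics on Thurston's sphere of projective measured foliations}, Comment. Math. Helv. \textbf{64} (1989), 133--166.

\bibitem[MR]{MR} J. McConnell and J. Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem[Mi]{Mi} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. \textbf{168} (2008), 97--125.

\bibitem[MoS]{MoS} J. Morgan and P. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. \textbf{120} (1984), 401--476.

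\bibitem[Mu]{Mu} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. \textbf{7} (2016), 435--503.

\bibitem[Oe]{Oe} U. Oertel, \emph{Measured lamination spaces for surface pairs}, arXiv:1404.3215.

\bibitem[PH]{PH} R. Penner with J. Harer, \emph{Combinatorics of train tracks}, Annals of Mathematics Studies 125, Princeton Univ. Press, 1992.

\bibitem[PS]{PS} J. Przytycki and A. Sikora, \emph{Skein algebras of surfaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1309--1332.

\bibitem[RY]{RY} J. Roger and T. Yang, \emph{The skein algebra of arcs and links and the decorated Teichm\"uller space}, J. Differential Geom. \textbf{96} (2014), 95--140.

\end{thebibliography}

\end{document}
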